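\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{prob}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\def\PA{\mathsf{PA}}
\def\TA{\mathsf{TA}}
\def\sj{\mathsf{j}}
\def\su{\mathsf{u}}
\def\sy{\mathsf{y}}
\def\id{\mathsf{id}}
\def\CC{\mathcal{C}}
\def\bS{\mathbf{S}}
\DeclareMathOperator{\Lt}{Lt}
\DeclareMathOperator{\scl}{Scl}
\DeclareMathOperator{\pos}{pos}

\begin{document}

\title[The Lattice Problem for End Extensions]{The Lattice Problem for End Extensions of Models of Peano Arithmetic Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kossak and Schmerl asked which finite lattices $L$ have the property that every model $M \models \PA$ has an elementary end extension $N$ with $\Lt(N/M) \cong L$. Abdul-Quader asked which finite lattices are substructure lattices of Enayat models of true arithmetic. We show that neither question has a computable answer. In fact, no computable set separates the finite lattices realized by end extensions of every model from those realized by end extensions of no model. We also find a finite lattice that is realized by an end extension of one countable model but not of another, which answers a further question of Abdul-Quader.
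\end{abstract}

\maketitle

\section{Introduction}

The elementary submodels of a model $N \models \PA$ form its \emph{substructure lattice} $\Lt(N)$. Those containing a given $M \prec N$ form the \emph{interstructure lattice} $\Lt(N/M)$. The lattice problem, which goes back to Gaifman \cite{gaifman}, asks which lattices arise in these ways; see \cite[Chapter 4]{ks} and \cite{survey}. Abdul-Quader \cite{aq26} recently settled the finite case for cofinal extensions: every finite lattice occurs over every countable nonstandard model. This paper is about end extensions.

\begin{defn}
A lattice $L$ is \emph{end-realized over} $M$ if $M$ has an elementary end extension $N$ with $\Lt(N/M) \cong L$.
\end{defn}

The lattices end-realized over $\mathbb{N}$ are exactly the substructure lattices of models of true arithmetic, $\TA$. Finite distributive lattices are end-realized over every model \cite[Corollary 4.3.8]{ks}. Gaifman \cite{gaifman} and Paris \cite{paris} showed that $\mathbf{M}_3$ is end-realized over none, and Wilkie \cite{wilkie} showed that $\mathbf{N}_5$ is end-realized over every countable model. A growing list of obstructions is known. It includes the Blass and Gaifman conditions \cite[Section 4.2]{ks} and Schmerl's theorem on mixed extensions \cite{pentagon}, which is used in \cite{aq26} to show that those two conditions do not suffice.

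Kossak and Schmerl \cite[Chapter 12, Question 4]{ks} asked which finite lattices are end-realized over every model. This question and its version for countable models are repeated in \cite[Question 3]{aq26}. Question 4 of that paper asks whether it is the same to be end-realized over some model, over $\mathbb{N}$, and over every countable model.

A related question concerns \emph{Enayat models}: countable non-prime models all of whose expansions by an undefinable class are pointwise definable. The first examples are in \cite{enayat}. By \cite[Corollary 2.2]{aq17} and \cite{aq26}, the finite substructure lattices of Enayat models of a completion other than $\TA$ are exactly the lattices $L \oplus \mathbf{2}$, obtained by putting a new top on a finite lattice $L$. Question 1 of \cite{aq17} asks what happens for $\TA$.

Our main result shows that all of these classes encode computations. By a \emph{machine} we mean a deterministic two-counter machine, started with empty counters, which may accept, reject, or run forever.

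\begin{thm}\label{main}
From a machine $\mu$ one can compute a finite lattice $L_\mu$ such that the following hold for every $M \models \PA$.
\begin{enumerate}
\item If $M \models$ ``$\mu$ accepts'', then $L_\mu$ is not end-realized over $M$.
\item If $M \models$ ``$\mu$ rejects'', then $M$ has an elementary end extension $N$ with $\Lt(N/M) \cong L_\mu$ that is conservative over each of its elementary cuts containing $M$.
\end{enumerate}
\end{thm}

Consequently no decidable list of conditions can answer the question of Kossak and Schmerl, its countable version, or the question about Enayat models. Question 4 of \cite{aq26} has a negative answer. Undecidability has recently been announced for congruence lattices of finite algebras \cite{openai}; that is a different problem, and we make no use of it.

Here is the idea. Suppose that $K \prec_{\mathrm{cof}} E \prec_{\mathrm{end}} N$, that $b \in E$, and that $K(v) \cap E = K$. An equation true of $b$ and $v$ then remains true when $b$ ranges over some set coded in $K$. In this way finitely many lattice inequalities become inference rules on a large finite structure, and the rules can simulate a machine. An accepting run forces an inequality that fails in $L_\mu$. When the machine rejects, we build an extension whose lattice carries no other information about the run.

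Section \ref{ext} gives a method for building end extensions with prescribed submodels. Section \ref{rules} turns machines into inference rules. The two halves of Theorem \ref{main} are treated in Sections \ref{accept} and \ref{reject}. Section \ref{undec} draws the consequences, and Section \ref{opens} lists some open problems.

We identify finite objects with their codes. Apart from lattices, machines, automata and lists of rules, ``finite'' is meant in the sense of the model at hand unless we say otherwise. We write $J(x)$ for $\scl(J \cup \{x\})$. Three standard facts will be used.
\begin{enumerate}[(F1)]
\item The cut determined by an elementary submodel is an elementary submodel (Gaifman's Splitting Theorem).
\item If $\Lt(N/M)$ is finite and two of its members determine the same cut, then so does their intersection (Blass \cite{blass}; see \cite[Proposition 4.2.7]{ks}).
\item Every $E \models \PA$ has a minimal, conservative end extension $E(k)$ generated by a realization $k$ of a minimal type (\cite{gaifman}; see \cite[Chapter 3]{ks}). The type is definable, so $J(k) \cap E = J$ for all $J \preceq E$. It is also rare: in any elementary extension, if $x \leq g(k)$ and $k \leq g(x)$ for a parameter-free Skolem term $g$, then $k \in \scl(x)$.
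\end{enumerate}

\section{End Extensions With Prescribed Submodels}\label{ext}

An \emph{$s$-structure} is a finite linearly ordered set $C$, together with a partial labelling of its nonempty subsets by numbers, and functions $F_0, \ldots, F_s$ from nonempty subsets of $C$ to subsets of $C$. A set $X \subseteq C$ is \emph{closed} if $F_t(Y) \subseteq X$ for all $t \leq s$ and nonempty $Y \subseteq X$. An \emph{embedding} is an isomorphism onto a closed subset. Embeddings are increasing, so we may identify them with their images. The \emph{reduct} of an $(s+1)$-structure forgets $F_{s+1}$.

In a \emph{free amalgam} of two structures over a common closed subset, a set lying in neither structure has no label and is sent to $\emptyset$ by every $F_t$. The order is any common extension of the two orders. A structure is \emph{$r$-small} if its size and labels are at most $r$. An $s$-structure is \emph{$r$-universal} if every $r$-small $s$-structure embeds in it.

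The following is a case of a theorem of Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite[Theorem 1.3]{ehn}, which builds on \cite{hn}.

\begin{thm}\label{ramsey}
For all $s$-structures $A, D$ and every $n$ there is an $s$-structure $C$ such that every $n$-coloring of the embeddings of $A$ in $C$ is constant on the embeddings of $A$ in some copy of $D$.
\end{thm}

Its proof consists of partite constructions, which are finite inductions based on the Hales--Jewett theorem, so it can be carried out in $\PA$. We need a canonical version, in the tradition of Erd\H{o}s and Rado \cite{er}; compare \cite{masulovic} for relational structures.

\begin{lem}[$\PA$]\label{canon}
For every $r$ there is $r' \geq r$ with the following property. Let $s \leq r$, let $C$ be an $r'$-universal $s$-structure, and let $f(\xi, X)$ be defined for $\xi \leq r$ and $X \subseteq C$. Then there are a closed $D \subseteq C$ that is the reduct of an $r$-universal $(s+1)$-structure, and closed sets $\lambda(\xi, A) \subseteq A$ for $\xi \leq r$ and $r$-small $s$-structures $A$, such that for all embeddings $u, v \colon A \to D$ and $u' \colon A' \to D$:
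\begin{enumerate}[(a)]
\item if $u[\lambda(\xi, A)] = v[\lambda(\xi, A)]$, then $f(\xi, u) = f(\xi, v)$;
\item if $f(\xi, u) = f(\xi', u')$, then $u[\lambda(\xi, A)] = u'[\lambda(\xi', A')]$;
\item $\min(f(\xi, u), r) = \min(f(\xi, v), r)$.
\end{enumerate}
\end{lem}

\begin{proof}
Throughout, $A$ and $A'$ are $r$-small. Call embeddings $u, v$ of $A$ \emph{twins over} a closed $H \subseteq A$ if they agree on $H$, the union of their images is closed and is a free amalgam of the images over $u[H]$, and $u(a) < v(a')$ and $v(a) < u(a')$ whenever $a < a'$. Such a pair is determined up to isomorphism by its \emph{pattern} $\{a : u(a) < v(a)\}$. To \emph{double} a closed set $X$ over a closed $Y \subseteq X$ is to amalgamate a new copy of $X$ freely over $Y$, putting each new point next to its original, on either side.

Let $D$ be the reduct of any $r$-universal $(s+1)$-structure. For every embedding $u$ of an $A$ in $D$ and every closed $H \subseteq A$, double $u[A]$ over $u[H]$. Do the same once more to the resulting structure, obtaining $D_1$. Enlarge $D_1$ to $D_2$ as follows.
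\begin{enumerate}[(i)]
\item Double $D_1$ over each of its closed subsets, with every choice of sides.
\item Whenever $u, v \colon A \to D_1$ agree on a closed set $H$, add embeddings $u = u_0, u_1, \ldots, u_m = v$ such that consecutive ones are twins over $H$.
\end{enumerate}
For (ii), regard the points as rational numbers and interpolate linearly from $u$ to $v$ in small steps. Perturb the intermediate points outside $u[H]$ so that they are new and distinct, and attach each intermediate copy freely over $u[H]$.

Color each closed $X \subseteq C$ of size at most $|D_2|$ by the list of true equations $f(\xi, u) = f(\xi', u')$ and of values $\min(f(\xi, u), r)$, for embeddings into $X$ described by their positions in $X$. The number of colors is bounded in terms of $r$. If $r'$ is large, repeated use of Theorem \ref{ramsey} gives a copy of $D_2$ in $C$ in which isomorphic closed sets have the same color. Identify $D_2$ with this copy. Then (c) holds.

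Call a closed $H \subseteq A$ a \emph{support} of $(\xi, A)$ if $f(\xi, u) = f(\xi, v)$ for all twins $u, v$ over $H$ in $D_2$. We claim:
\begin{quote}
$(*)$ If $u \colon A \to D_1$, $u' \colon A' \to D_1$ and $f(\xi, u) = f(\xi', u')$, then $H = u^{-1}[u'[A']]$ is a support of $(\xi, A)$.
\end{quote}
Indeed, doubling $D_1$ over $u'[A']$ produces a twin $v$ of $u$ over $H$, of any desired pattern. The two copies of $D_1$ have the same color, so $f(\xi, v) = f(\xi', u') = f(\xi, u)$. The same equation then holds for all twins of that pattern.

Now let $H, H'$ be supports and let $u_0 \colon A \to D$. In forming $D_1$ we added a twin $u_1$ of $u_0$ over $H$, and then a twin $u_2$ of $u_1$ over $H'$. We have $f(\xi, u_0) = f(\xi, u_2)$ and $u_0[A] \cap u_2[A] = u_0[H \cap H']$. By $(*)$, $H \cap H'$ is a support. Since $A$ is a support, there is a least one, which we take as $\lambda(\xi, A)$. Now (ii) gives (a).

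For (b), let $v'$ be the twin of $u'$ over $\lambda(\xi', A')$ added in the first round. Then $f(\xi, u) = f(\xi', v')$, so $(*)$ gives
\[ u[\lambda(\xi, A)] \subseteq v'[A'] \cap D = u'[\lambda(\xi', A')]. \]
The other inclusion follows by symmetry.
\end{proof}

\begin{defn}
A \emph{template} over $E \models \PA$ consists of a finite linearly ordered set $S$ with a partial labelling of its nonempty subsets, and families $\CC_0 \supseteq \CC_1 \supseteq \cdots$ of subsets of $S$, indexed by the standard numbers. Each of these objects belongs to $E$. We require that:
\begin{enumerate}
\item each $\CC_s$ contains $\emptyset$ and $S$ and is closed under intersections;
\item for each $\lambda \subseteq S$ in $E$, the least member of $\CC_s$ containing $\lambda$, called its \emph{$\CC_s$-closure}, is eventually independent of $s$;
\item $\bigcap_{s<\omega} \CC_s$ has standard finite size.
\end{enumerate}
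The members of $\bigcap_{s<\omega} \CC_s$ are called \emph{stable}.
\end{defn}

Let $\bS_s$ be the $s$-structure on $S$ in which $F_t$ is $\CC_t$-closure. Its closed sets are the members of $\CC_s$. For stable $\lambda$, let $\tau_s(\lambda) \in E$ be the isomorphism type of $\lambda$ as a substructure of $\bS_s$, coded by its copy on an initial segment. Call $(J, \lambda)$ \emph{admissible} if $J \preceq E$, $\lambda$ is stable, and $\tau_s(\lambda) \in J$ for all $s < \omega$. For $\lambda' \subseteq \lambda$, let $\pos(\lambda', \lambda)$ be the set of $i$ such that the $i$th element of $\lambda$ lies in $\lambda'$.

The next proof descends a nonstandard tower of Ramsey objects, as in Schmerl's method of CPP representations \cite{schmerl86}.

\begin{thm}\label{extension}
Given a template over $E$, there are a conservative end extension $N = E(k, u)$ and $s$-structures $C_s \in \scl(k)$, for $s<\omega$, such that $u$ embeds $\bS_s$ in $C_s$ and the reduct of $C_{s+1}$ is a closed substructure of $C_s$. Writing $J[\lambda]$ for $J(k, u[\lambda])$, we have:
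\begin{enumerate}
\item $\scl(k)$ is cofinal in $N$, and $k \in \scl(x)$ for all $x \in N \setminus E$.
\item The elementary submodels of $N$ not contained in $E$ are exactly the $J[\lambda]$ with $(J, \lambda)$ admissible.
\item For admissible pairs, $J[\lambda] \cap E = J$. Moreover, $J'[\lambda'] \subseteq J[\lambda]$ if and only if $J' \subseteq J$, $\lambda' \subseteq \lambda$ and $\pos(\lambda', \lambda) \in J$.
\item If $X \in N$ is, for every $s$, a closed subset of $C_s$ with isomorphism type in $E$, then $X = u[\lambda]$ for a stable $\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $E(k)$ as in (F3), and list the parameter-free Skolem terms in three variables as $f_0, f_1, \ldots$. Let $r_s$ be the result of applying the map $r \mapsto r'$ of Lemma \ref{canon} to $k$ exactly $k - s$ times. Let $C_0$ be the least $r_0$-universal $0$-structure. Given $C_s$, apply the lemma with $r = r_{s+1}$ and $f = f_s(\xi, k, X)$, choosing least witnesses. This gives an $r_{s+1}$-universal $(s+1)$-structure $C_{s+1}$, with reduct $D_s \subseteq C_s$, and a function $\lambda_s(\xi, A)$. All of these are in $\scl(k)$. Every structure belonging to $E$ is $k$-small.

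The sets $U_s$ of embeddings of $\bS_s$ in $C_s$ are nonempty and decreasing. By (c), applied to characteristic functions, they generate a complete type over $E(k)$. Let $u$ realize it. Each $x \in N$ has the form $f_s(\xi, k, u)$ with $\xi \in E$.

(1) Taking the maximum over $\xi \leq k$ and all subsets of $C_0$ bounds $x$ by an element of $\scl(k)$. If $x < k$, then $x \in E(k)$ by (c). Hence $N$ is an end extension of $E$. Also by (c), the intersection of $E$ with a definable subset of $N$ is its intersection with a definable subset of $E(k)$. So $N$ is conservative over $E$. If $x \notin E$, then either $k \leq x$ or, by minimality, $k \in E(x)$. In both cases $k \leq g(x)$ for a parameter-free term $g$, because $x$ is above $E$. By (F3), $k \in \scl(x)$.

(2) Let $x = f_s(\xi, k, u) \notin E$ and $\lambda = \lambda_s(\xi, \bS_s)$. As a subset of $S$, $\lambda$ belongs to $E$. By (b), $u[\lambda]$ is definable from $x$ and $k$. By (a), $x \in E(k, u[\lambda])$. Both statements remain true when $\lambda$ is replaced by its $\CC_t$-closure, whose image is the closure of $u[\lambda]$ in $C_t$. So we may assume that $\lambda$ is stable. Write $x = g(\xi', k, u[\lambda])$ with $g$ parameter-free and $\xi' \in E$, and take $\xi'$ least for this $g$. Then
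\[ \scl(x) = \scl(\xi', k, u[\lambda]). \]

Now let $N' \preceq N$ with $N' \not\subseteq E$, and put $J = N' \cap E$. Then $k \in N'$. Taking closures of unions, we see that there is a largest stable $\lambda$ with $u[\lambda] \in N'$. Each $\tau_s(\lambda)$ is definable from $k$ and $u[\lambda]$, so $(J, \lambda)$ is admissible. If $\lambda'$ is stable and $u[\lambda'] \in N'$, then $\pos(\lambda', \lambda) \in J$, so $u[\lambda'] \in J[\lambda]$. The displayed equation now gives $N' = J[\lambda]$.

(3) Suppose $x = f_s(\xi, k, u[\lambda]) \in E$ with $\xi \in J$. By (c), $x = f_s(\xi, k, Y)$, where $Y$ is the least copy of $\tau_s(\lambda)$ in $D_s$. So $x \in J(k) \cap E = J$.

The stated conditions clearly imply $J'[\lambda'] \subseteq J[\lambda]$. Conversely, assume this inclusion. Then $J' \subseteq J$, and an equation $v[\lambda'] = g(\xi, k, v[\lambda])$ holds for all $v$ in some $U_t$. By universality, $U_t$ contains two embeddings that agree on $\lambda$ and whose images have no other common point. Hence $\lambda' \subseteq \lambda$. Finally, $\pos(\lambda', \lambda) \in J[\lambda] \cap E = J$.

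(4) We can write $X = f_s(\xi, k, u)$ with $\xi \neq 0$, for a term such that $f_s(0, k, Y) = Y$ identically. Let $A \in E$ be the type of $X$ in $D_s$. Since $D_s$ contains a free amalgam of two copies of $A$ over $\lambda_s(0, A)$, (a) shows that $\lambda_s(0, A) = A$. Applying (b) to $f_s(\xi, k, u) = f_s(0, k, X)$ gives $X = u[\lambda]$ for some $\lambda$. As $X$ is closed in every $C_t$, $\lambda$ is stable.
\end{proof}

We will always make one addition to a template. Suppose that $M \preceq K = M(z) \preceq E$ and that every $\bS_s$ belongs to $K$. To \emph{cap the template by $z$}, form $S^+$ by putting three new points before $S$, add their three singletons and $S^+$ to every $\CC_s$, and give $S^+$ the label $z$. The stable sets are the old ones, with their old types, and these four. The singletons have standard types, while the types of $S^+$ generate $K$ over $M$. So Theorem \ref{extension} gives:

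\begin{lem}\label{cap}
For the capped template, the three models $M[\{g\}]$, where $g \in S^+ \setminus S$, have pairwise meets $M(k)$ and pairwise joins $K[S^+]$. \qed
\end{lem}

\section{From Machines to Inference Rules}\label{rules}

A \emph{frame} is a finite set $B$ with three functions $\sj, \su, \sy$ defined on it. The five \emph{sorts} are these functions, the identity $\id$, and the constant function $0$. Given $i$ and $i'$, the directed graph $G(i, i')$ has an edge from $\sy(p)$ to $\sy(p')$ whenever $p, p' \in B$ and
\[ \su(p) = \su(p'), \qquad \sj(p) = i, \qquad \sj(p') = i'. \]

An \emph{automaton} has finitely many states and pebbles $x_1, \ldots, x_n$, which sit on points of a frame. It is nondeterministic, and it passes from one state to another by instructions of two kinds. A \emph{jump} moves a specified pebble $x_i$, with $i \geq 3$, to an arbitrary point. A \emph{test} may be passed only if a specified equation $\kappa(x_i) = \kappa(x_{i'})$ holds, where $\kappa \neq 0$ is a sort. A run starts in the initial state $q_0$ with any placement of the pebbles. The automaton \emph{accepts} $(p, p')$ if some run with $x_1 = p$ and $x_2 = p'$ reaches the final state $q_1$.

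Fix a machine $\mu$. Each of its non-halting instructions either increments a counter, or branches on whether a counter is zero and decrements it if it is not. We describe an automaton $\mathcal{A}_\mu$ that simulates $\mu$ in the graph $G(\sj(x_1), \sj(x_2))$. A pebble $x$ marks the vertex $\sy(x)$, and $\sy(x_1)$ is the \emph{root}. Using two spare pebbles as witnesses, an automaton can move a pebble forward or backward along an edge.

There is a pebble for each counter, and $\mathcal{A}_\mu$ first tests that both mark the root. To increment, it moves the pebble forward along an edge. At a branching instruction it guesses the branch. On the zero branch it tests that the pebble marks the root. On the other branch it moves the pebble backward along an edge, and then checks that the new vertex is reachable from the root by walking a further pebble forward from the root to it. It enters $q_1$ when the simulated machine accepts.

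Next we express $\mathcal{A}_\mu$ by rules. Let $\ell = 2n$. A \emph{predicate} $P$ has $\ell$ places, with sorts $\kappa^P_1, \ldots, \kappa^P_\ell$. For $\bar{p} \in B^\ell$, the \emph{atom} $P(\bar{p})$ is the tuple
\[ (P, \kappa^P_1(p_1), \ldots, \kappa^P_\ell(p_\ell)). \]
We abbreviate $P(p, \ldots, p)$ to $P(p)$. The predicates are as follows; places not mentioned have sort $0$.
\begin{itemize}
\item $X_q$, for each state $q$, has sort $\id$ in every place.
\item $Y_\iota$, for each jump $\iota$ of a pebble $x_i$, has sort $\id$ in every place but $i$ and $n + i$.
\item The \emph{equality predicate} $D^\kappa_{i,i'}$, for $\kappa \neq 0$ and $1 \leq i < i' \leq \ell$, has sort $\kappa$ in places $i$ and $i'$.
\item $O$ has sort $\id$ in place $1$, and $Z$ has sort $\sj$ in place $2$.
\end{itemize}
Let $\Gamma = \{ D^{\id}_{i,n+i} : 1 \leq i \leq n \}$. The \emph{rules} are
\begin{itemize}
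\item $\Gamma, O \Rightarrow X_{q_0}$ and $\Gamma, X_{q_1} \Rightarrow Z$;
\item $\Gamma, X_q \Rightarrow Y_\iota$ and $\Gamma, Y_\iota \Rightarrow X_{q'}$, for each jump $\iota$ from $q$ to $q'$;
\item $\Gamma, X_q, D^\kappa_{i,i'} \Rightarrow X_{q'}$, for each test $\kappa(x_i) = \kappa(x_{i'})$ from $q$ to $q'$.
\end{itemize}
A set of atoms is \emph{deductively closed} if, for each rule and each $\bar{p} \in B^\ell$, it contains the conclusion at $\bar{p}$ whenever it contains all the premises at $\bar{p}$. Each configuration is recorded twice. In Section \ref{reject}, this repetition is what keeps the run from being visible in the lattice.

\begin{lem}[$\PA$]\label{complete}
Let $B$ be a frame and $b, p \in B$. Let $H$ be a deductively closed set containing $O(b)$, and containing $D(p')$ for all equality predicates $D$ and all $p' \in B$. If $\mu$ accepts within $R$ steps and $G(\sj(b), \sj(p))$ has a walk of length $R$ from $\sy(b)$, then $Z(p) \in H$.
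\end{lem}

\begin{proof}
Representing the counter value $c$ by the $c$th vertex of the walk, we see that $\mathcal{A}_\mu$ accepts $(b, p)$. If $\kappa(p_i) = \kappa(p_{i'})$, then $D^\kappa_{i,i'}(\bar{p}) = D^\kappa_{i,i'}(p_i) \in H$. By induction along the accepting run, $X_q(\bar{x}, \bar{x}) \in H$ for each of its configurations $(q, \bar{x})$. For a jump $\iota$ this uses that the atom $Y_\iota(\bar{x}, \bar{x})$ does not depend on the jumping pebble. The rule for $Z$ completes the proof.
\end{proof}

\section{Machines That Accept}\label{accept}

\begin{defn}\label{mulattice}
A \emph{$\mu$-lattice} is a finite lattice with distinguished elements $a_i, t_i$ (for $i = 1, 2, 3$), $y$, $w$, and $v_m, v^P_m$ (for $0 \leq m \leq \ell$ and each predicate $P$), satisfying (L1)--(L6) below. We put $c = a_1 \vee a_2$ and $e = t_1 \vee t_2$, and assign elements to the sorts by
\[ [0] = c, \quad [\sj] = c \vee t_1, \quad [\su] = t_2, \quad [\sy] = y, \quad [\id] = e. \]
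\begin{enumerate}[(L1)]
\item For each $i$, $a_i \neq 0$ and there are three elements with pairwise meets $a_i$ and pairwise joins $t_i$. For $i = 1, 2$, we have $a_i \leq t_{i+1}$ and $a_i \wedge a_{i+1} = 0$.
\item If $x \not\geq a_3$, then $x \leq e$. If also $x \not\geq a_2$, then $x \leq t_1$.
\item $c \leq y \leq e$ and $t_1 \wedge y = t_1 \wedge t_2 = a_1$.
\item $v_m \wedge e = c$ and $v^P_m \leq v_m$. If $m \geq 1$, then $v_m \leq v_{m-1} \vee e$ and $v^P_m \leq v^P_{m-1} \vee [\kappa^P_m]$.
\item For each rule $P_1, \ldots, P_r \Rightarrow Q$, we have $v^Q_\ell \leq e \vee v^{P_1}_\ell \vee \cdots \vee v^{P_r}_\ell$.
\item $e \vee v^O_\ell \leq w \leq v_0 \vee e$. For each equality predicate $D$ we have $v^D_\ell \leq (w \wedge v_0) \vee e$, but $v^Z_\ell \not\leq (w \wedge v_0) \vee e$.
\end{enumerate}
\end{defn}

\begin{thm}\label{negative}
If $M \models \PA + {}$``$\mu$ accepts'', then no $\mu$-lattice is end-realized over $M$.
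\end{thm}

\begin{proof}
Suppose that $M \prec_{\mathrm{end}} N$ and that $\Lt(N/M)$ is a $\mu$-lattice. Its elements are now submodels of $N$. Since the lattice is finite, each element $x$ has a generator $x^*$ over $M$. Let $b = e^*$. Choose functions $\sj, \su, \sy$, definable over $M$, that send $b$ to $t_1^*, t_2^*, y^*$. Then $[\kappa]$ is generated by $\kappa(b)$ over $c$, for each sort $\kappa$.

\emph{Step 1: the cuts.} By (F1), at least two of the three elements in (L1) are cofinal in $t_i$. By (F2), $a_i$ is cofinal in $t_i$. So the cut of $a_i$ is contained in that of $a_{i+1}$. The inclusion is proper, since otherwise $M = a_i \wedge a_{i+1}$ would be cofinal in $a_i$. It follows from (L2) that
\begin{equation}\label{cuts}
a_1 \preceq_{\mathrm{cof}} t_1 \prec_{\mathrm{end}} N \qquad\text{and}\qquad c \preceq_{\mathrm{cof}} e \prec_{\mathrm{end}} N.
\end{equation}

\emph{Step 2: the frame.} All functions introduced in this step are definable over $c$. By (L4) and (L6), choose $\pi^P_m$, $g_m$, $\theta$ and $\delta$ with
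\[ (v^P_m)^* = \pi^P_m(v_m^*), \quad v_m^* = g_m(b, v_{m-1}^*), \quad w^* = \theta(b, v_0^*), \quad (w \wedge v_0)^* = \delta(v_0^*). \]
Put
\[ \mathrm{val}_P(\bar{p}; x) = \pi^P_\ell\bigl(g_\ell(p_\ell, \ldots g_2(p_2, g_1(p_1, x)) \ldots)\bigr), \]
and write $\mathrm{val}_P(p; x)$ when every $p_i$ is $p$. For $1 \leq m \leq \ell$ we form a conjunction $\varphi_m(p, x)$ of equations true of $(b, v_{m-1}^*)$. In each equation, $h$ stands for a suitable function, which may vary from one equation to the next. By (L4), we can include in $\varphi_m$, for each $P$, an equation
\begin{equation}\label{sorts}
\pi^P_m(g_m(p, x)) = h\bigl(\kappa^P_m(p), \pi^P_{m-1}(x)\bigr).
\end{equation}
By (L5), we can include in $\varphi_\ell$, for each rule, an equation
\begin{equation}\label{ruleeq}
\pi^Q_\ell(g_\ell(p, x)) = h\bigl(p, \pi^{P_1}_\ell(g_\ell(p, x)), \ldots, \pi^{P_r}_\ell(g_\ell(p, x))\bigr).
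\end{equation}
By (L6), we can include in $\varphi_1$ the equations
\begin{equation}\label{start}
\mathrm{val}_O(p; x) = h(\theta(p, x)), \quad \delta(x) = h(\theta(p, x)), \quad \mathrm{val}_D(p; x) = h(p, \delta(x)),
\end{equation}
the last for each equality predicate $D$.

Take $d \in c$ with $b < d$. By downward recursion we define sets $U_m$ that are definable over $c$ and contain $v_m^*$. Let $U_\ell = N$. Given $U_m$, let $\psi_m(p, x)$ be the formula $\varphi_m(p, x) \wedge g_m(p, x) \in U_m$, and put
\[ B_m = \{ p < d : \psi_m(p, v_{m-1}^*) \}, \qquad U_{m-1} = \{ x : \forall p \in B_m \ \psi_m(p, x) \}. \]
The code of $B_m$ lies in $v_{m-1}$ and is bounded by an element of $c$. By \eqref{cuts}, it lies in $v_{m-1} \wedge e = c$. So $U_{m-1}$ is definable over $c$, as required.

Let $B = B_1 \cap \cdots \cap B_\ell$, regarded as a frame. Then $b \in B$ and $B \in c$. For all $p \in B$ and $x \in U_{m-1}$, we have $\varphi_m(p, x)$ and $g_m(p, x) \in U_m$. By \eqref{sorts} and induction on $m$, for $x \in U_0$ and $\bar{p} \in B^\ell$ the value $\mathrm{val}_P(\bar{p}; x)$ depends only on $x$ and the atom $P(\bar{p})$.

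Let $U = \{ x \in U_0 : \theta(b, x) = w^* \}$, so that $v_0^* \in U$. Let $H$ be the set of atoms $P(\bar{p})$ for which $\mathrm{val}_P(\bar{p}; x)$ is constant as $x$ ranges over $U$. This set is definable in $N$. By \eqref{ruleeq} it is deductively closed. By \eqref{start} it contains $O(b)$ and all the atoms $D(p)$.

\emph{Step 3: long walks.} Let $R \in M$ be the length of the accepting computation. By \eqref{cuts}, there is $d_1 \in a_1$ with $\sj(b) < d_1$. For a vertex $z$, let $\eta_z$ assign to each pair $i, i' < d_1$ the greatest $r \leq R$ such that $G(i, i')$ has a walk of length $r$ from $z$. The code of $\eta = \eta_{\sy(b)}$ lies in $y$ and is bounded by an element of $a_1$. So $\eta \in y \wedge t_1 = a_1$. Likewise the set
\[ I = \{ \sj(p) : p \in B,\ \sj(p) < d_1,\ \su(p) = \su(b),\ \eta_{\sy(p)} = \eta \} \]
lies in $t_2 \wedge t_1 = a_1$. It contains $\sj(b)$.

If $i \in I$, then $G(\sj(b), i)$ has an edge from $\sy(b)$ to a vertex $z$ with $\eta_z = \eta$. Hence $\eta(\sj(b), i) \geq \min(R, \eta(\sj(b), i) + 1)$, so $\eta(\sj(b), i) = R$.

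\emph{Step 4: the contradiction.} By Lemma \ref{complete}, applied in $N$, we have $Z(p) \in H$ for all $p \in B$ with $\sj(p) \in I$. Let $\zeta$ be the finite function sending each such $p$ to $\mathrm{val}_Z(p; v_0^*)$. Then $\zeta \in v_0$. Any member of $U$ can replace $v_0^*$ in this definition, so $\zeta \in w$ as well. But $(v^Z_\ell)^* = \zeta(b)$, and therefore $v^Z_\ell \leq (w \wedge v_0) \vee e$. This contradicts (L6).
\end{proof}

\section{Machines That Reject}\label{reject}

Throughout this section, $M \models \PA$, and $h \in M$ is a positive number such that $M \models$ ``$\mu$ rejects in fewer than $h$ steps''. We apply Theorem \ref{extension} three times, to obtain
\[ M \prec E_1 = M(k_1, u_1) \prec E_2 = E_1(k_2, u_2) \prec N = E_2(k_3, u_3). \]
Put $K_1 = M(k_1)$ and $K = M(k_1, k_2)$. The symbols $S$, $\CC_s$, $C_s$ and $J[\lambda]$ refer to the extension under discussion.

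\subsection*{The first extension}
Cap the empty template over $M$ by $0$. Let $I_s \in K_1$ be the set of embeddings of the resulting three-point $s$-structure in $C_s$. These sets decrease and have nonstandard size. By Theorem \ref{extension}(4), $u_1$ is the only element of $E_1$ that lies in all of them.

\subsection*{The second extension}
Here we use a form of the shift graphs of Erd\H{o}s and Hajnal \cite{eh}. Consider the triples $(\pi, i, a)$, where $\pi$ is a two-element subset of $I_0$, $i \in I_0$, and $-h \leq a \leq h$. Form $S$ from them by identifying
\[ (\pi, i, a + 1) \quad\text{with}\quad (\pi, i', a) \qquad\text{when } \pi = \{ i < i' \} \text{ and } -h \leq a < h. \]
The points with first coordinate $\pi$ form the \emph{block} of $\pi$. The points $(\pi, i, a)$ with a given $i$ form the \emph{face} $\Phi_i$. Order $S$ block by block, so that each $(\pi, i, a)$ increases with $a$. The increasing bijection from $\Phi_i$ to $\Phi_{i'}$ is then $(\pi, i, a) \mapsto (\pi, i', a)$. Label every nonempty subset of $S$ by $k_1$.

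Let $\CC_s$ consist of $S$, the faces $\Phi_i$ with $i \in I_s$, and all subsets of the block of any $\pi \subseteq I_s$. It is closed under intersections, since distinct faces $\Phi_i, \Phi_{i'}$ meet only in the block of $\{i, i'\}$. The $\CC_s$-closure of a set is that set, a face, or $S$, and it increases with $s$, so it is eventually constant. By the property of $u_1$ just noted, the stable sets are $\emptyset$, $\Phi_{u_1}$ and $S$. So this is a template over $E_1$. The faces $\Phi_i$ with $i \in I_s$ are all isomorphic in $\bS_s$. Hence the types $\tau_s(\Phi_{u_1})$ lie in $K_1$, and because of the labels they generate it over $M$.

Cap this template by $k_1$ and form $E_2$. Let $B_s \in K$ be the set of pairs $(i, u)$, where $i \in I_s$ and $u$ embeds the capped $s$-structure in $C_s$. These sets decrease, and they all contain $b = (u_1, u_2)$. Make $B_0$ a frame by putting
\[ \sj(i, u) = i, \qquad \su(i, u) = u, \qquad \sy(i, u) = u[\Phi_i]. \]

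\begin{lem}\label{unique}
Let $\kappa$ be a sort. If $x \in E_2$ lies in $\kappa[B_s]$ for every $s$, then $x = \kappa(b)$.
\end{lem}

\begin{proof}
For $\sj$, note that $x \in E_1$, so $x = u_1$. For $\su$ and $\sy$, Theorem \ref{extension}(4) gives $x = u_2[\lambda]$ with $\lambda$ stable. Comparing sizes, $\lambda$ is $S^+$ or $\Phi_{u_1}$, respectively. The case of $\id$ follows, and that of $0$ is trivial.
\end{proof}

\begin{lem}\label{sound}
The following holds in $K$: if $\mathcal{A}_\mu$ accepts $(p, p')$ in the frame $B_0$, then $\sj(p) = \sj(p')$.
\end{lem}

\begin{proof}
Suppose first that $\sj(p) < \sj(p')$, and let $\pi = \{ \sj(p), \sj(p') \}$. For a vertex $z = u[\Phi_i]$ put $z(a) = u(\pi, i, a)$. This depends only on the set $z$ and on $a$, and it increases with $a$. An edge from $z$ to $z'$ in $G(\sj(p), \sj(p'))$ implies $z'(a) = z(a + 1)$ for $-h \leq a < h$. In particular, if $o$ is the root, every vertex $z$ reachable from $o$ has $z(0) \geq o(0)$.

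We show by induction that every run follows the true computation of $\mu$, and that a counter with value $c < h$ is represented by a vertex $z$ with $z(-c) = o(0)$. Increments and correct decrements preserve this equation. If the zero test is passed, then $z(0) = o(0) = z(-c)$, so $c = 0$. If the decrement branch is taken when $c = 0$, the new vertex $z'$ has $z'(0) < z'(1) = o(0)$, so the reachability check cannot be passed. Since $\mu$ rejects in fewer than $h$ steps, no run accepts.

If $\sj(p) > \sj(p')$, use the same argument with $-z(-a)$ in place of $z(a)$.
\end{proof}

\subsection*{The third extension}
We define a template over $E_2$, all of whose constituents lie in $K$. Let $S$ be the set of atoms over $B_0$, ordered lexicographically. For $p_0 \in B_0$, let $W(p_0)$ consist of the following atoms:
\begin{itemize}
\item $O(p_0)$, $Z(p_0)$, and $D(p)$ for all equality predicates $D$ and all $p \in B_0$;
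\item $X_q(\bar{x}, \bar{x})$, and $Y_\iota(\bar{x}, \bar{x})$ for all jumps $\iota$ from $q$, whenever $x_1 = p_0$ and either $\sj(x_2) = \sj(p_0)$ or $(q, \bar{x})$ occurs in a run of $\mathcal{A}_\mu$.
\end{itemize}
This set is deductively closed. For the rule with conclusion $Z$ this follows from Lemma \ref{sound}. For the other rules it is immediate, since $x_1$ and $x_2$ never jump. Note also that $P(p_0) \in W(p_0)$ for every predicate $P$.

Let $0 \leq m \leq \ell$ and $p_0, \ldots, p_m \in B_0$. The \emph{section} of $P$ with parameters $p_0, \ldots, p_m$ is
\[ \{ \bar{z} : (P, \kappa^P_1(p_1), \ldots, \kappa^P_m(p_m), \bar{z}) \in W(p_0) \}. \]
Its \emph{key} is the following list of values, which is empty in the cases not mentioned.
\begin{itemize}
\item For $X_q$ and $Y_\iota$ with $m \leq n$: $p_0$, and the $p_i$ with $1 \leq i \leq m$ and $\kappa^P_i = \id$.
\item For $X_q$ and $Y_\iota$ with $m > n$: the $p_i$ with $m - n < i \leq n$ and $\kappa^P_i = \id$.
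\item For $D^\kappa_{i,i'}$ with $i \leq m < i'$: $\kappa(p_i)$.
\item For $O$ with $m = 0$: $p_0$. For $Z$ with $m < 2$: $\sj(p_0)$.
\end{itemize}
Because configurations are recorded twice, the definition of $W(p_0)$ gives:
\begin{quote}
$(\dagger)$ For fixed $P$ and $m$, a nonempty section is determined by its key, and the entries of the key appear at fixed places in every tuple of the section.
\end{quote}

A \emph{$P$-box over $B_s$} is a set
\[ \{ (P, \kappa^P_1(p'_1), \ldots, \kappa^P_m(p'_m)) \} \times \Sigma, \qquad p'_1, \ldots, p'_m \in B_s, \]
of one of two kinds. It has \emph{shape} $(m, \mathrm{full})$ if $\Sigma = \prod_{i > m} \kappa^P_i[B_0]$. It has \emph{shape} $(m, \mathrm{thin})$ if $\Sigma$ is a section of $P$ with parameters $p_0, \ldots, p_m \in B_s$; these need not be related to the $p'_i$. By $(\dagger)$, two $P$-boxes of the same shape are equal or disjoint.

The \emph{$P$-part} of a set of atoms consists of its atoms with predicate $P$. Let $\CC_s$ consist of the deductively closed $\lambda \subseteq S$ for which there is a single shape such that each $P$-part of $\lambda$ is empty or is a $P$-box over $B_s$ of that shape.

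Let $V(p_1, \ldots, p_m)$ be the set of all atoms $P(p_1, \ldots, p_m, \bar{p}')$, for all $P$ and all $\bar{p}' \in B_0^{\ell - m}$. The \emph{depth} of a nonempty $\lambda \subseteq S$ is the greatest $d \leq \ell$ such that $\lambda \subseteq V(\bar{p})$ for some $\bar{p} \in B_0^d$. Write $\lambda^{(m)}$ for the result of deleting the first $m$ arguments from each atom of $\lambda$. Label $\lambda$ by $\langle k_1, k_2, \lambda^{(d)} \rangle$, where $d$ is its depth.

Finally, put $W = W(b)$ and $V_m = V(b, \ldots, b)$, with $m$ entries. For a set $\Pi$ of predicates, let $S_\Pi$ be the set of atoms with predicate in $\Pi$. Call $\Pi$ \emph{saturated} if it contains the conclusion of every rule whose premises it contains.

\begin{lem}\label{transplant}
If $\bar{p}, \bar{p}' \in B_s^m$, then $V(\bar{p}) \in \CC_s$. The bijection $V(\bar{p}) \to V(\bar{p}')$ that replaces the first $m$ arguments preserves the order, the labels, and membership in $\CC_t$ for $t \leq s$.
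\end{lem}

\begin{proof}
Suppose the premises of a rule at a tuple lie in $V(\bar{p})$. They include $\Gamma$, so the tuple begins with $\bar{p}$. Thus $V(\bar{p})$ is deductively closed, and the bijection matches the rule instances inside $V(\bar{p})$ with those inside $V(\bar{p}')$.

If $m' \leq m$, a box over $B_t$ of shape $(m', \cdot)$ meets $V(\bar{p})$ in the empty set or in a box over $B_t$ of shape $(m, \cdot)$, of the same kind. So a member of $\CC_t$ inside $V(\bar{p})$ can be given a shape $(m', \cdot)$ with $m' \geq m$. The bijection changes only the prefixes of its boxes, so it preserves membership in $\CC_t$. It clearly preserves order and depth, and hence labels.
\end{proof}

\begin{lem}\label{stable}
These data form a template over $E_2$. Its stable sets are the sets
\[ V_m \cap S_\Pi \qquad\text{and}\qquad W \cap V_m \cap S_\Pi, \]
where $0 \leq m \leq \ell$ and $\Pi$ is saturated.
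\end{lem}

\begin{proof}
Consider $P$-boxes over $B_s$ of shapes $(m, \cdot)$ and $(m', \cdot)$, with $m \leq m'$. Restrict the first to the prefix of the second and apply $(\dagger)$. This shows that their intersection is empty or is a box over $B_s$ of shape $(m', \cdot)$, where the kind is thin if either box is thin, and full otherwise. So $\CC_s$ is closed under intersections. It contains $\emptyset$ and $S$.

The $\CC_s$-closures of a given set increase with $s$. Infinitely many of them have a common shape and the same set of predicates with nonempty parts. These are equal, since boxes of one shape are equal or disjoint. So the closures are eventually constant.

The displayed sets are intersections of deductively closed sets, and their parts are empty or boxes with all parameters equal to $b$. So they are stable. Conversely, let $\lambda \in E_2$ be stable. One shape $(m, \cdot)$ witnesses $\lambda \in \CC_s$ for infinitely many $s$, and hence for all $s$. Consider a nonempty $P$-part of $\lambda$. Each entry of its prefix, and of its key if the shape is thin, is read off from any one of its atoms. Such an entry therefore lies in $E_2$, and in $\kappa[B_s]$ for all $s$, where $\kappa$ is its sort. By Lemma \ref{unique} it is $\kappa(b)$. The section of $P$ with all parameters equal to $b$ is nonempty, since $P(b) \in W$. By $(\dagger)$, the $P$-part of $\lambda$ is that of $V_m$ in the full case, and that of $W \cap V_m$ in the thin case. In particular, $P(b) \in \lambda$. Applying the rules at $(b, \ldots, b)$ shows that the set $\Pi$ of predicates occurring in $\lambda$ is saturated.
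\end{proof}

Cap this template by $\langle k_1, k_2 \rangle$ and form $N$. Let $\lambda \subseteq S$ be nonempty and stable, of depth $d$. It contains $P(b)$ for each predicate $P$ occurring in it, so $\lambda \subseteq V_d$. By Lemma \ref{transplant}, $\tau_s(\lambda)$ can be computed over $K$ from $\lambda^{(d)}$, by using the least element of $B_s$ in place of $b$ in the prefix. Conversely, the label of $\lambda$ is read off from $\tau_0(\lambda)$. Therefore, for $M \preceq J \preceq E_2$,
\begin{equation}\label{adm}
(J, \lambda) \text{ is admissible} \iff K(\lambda^{(d)}) \subseteq J.
\end{equation}
Deleting a common prefix preserves positions. So for such $J$ and any $\lambda' \subseteq \lambda$,
\begin{equation}\label{posn}
\pos(\lambda', \lambda) \in J \iff \lambda'^{(d)} \in J.
\end{equation}

\begin{thm}\label{positive}
$\Lt(N/M)$ is a $\mu$-lattice, and $N$ is conservative over each of its elementary cuts containing $M$.
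\end{thm}

\begin{proof}
By Theorem \ref{extension}, the lattice is finite, and the proper elementary cuts containing $M$ are $M$, $E_1$ and $E_2$. A composition of conservative extensions is conservative. Put
\begin{gather*}
a_i = M(k_i), \quad t_1 = E_1, \quad t_2 = K(u_2), \quad t_3 = K(k_3, u_3), \quad y = K(\sy(b)), \\
v_m = K[V_m], \qquad v^P_m = K[V_m \cap S_{\{P\}}], \qquad w = E_2[W].
\end{gather*}
Each $\{P\}$ is saturated, because every rule has at least two distinct premises. The pairs in the second line are admissible by \eqref{adm}. We have $c = K$, $e = E_2$ and $[\kappa] = K(\kappa(b))$.

Conditions (L1)--(L3) follow from Lemma \ref{cap} and Theorem \ref{extension}(1),(3); for $y$ we use that the types of $\Phi_{u_1}$ lie in $K_1$. Condition (L4) follows from Theorem \ref{extension}(3). Indeed, the position of $V_m \cap S_{\{P\}}$ in $V_m$ lies in $K$, and its position in $V_{m-1} \cap S_{\{P\}}$ lies in $K(\kappa^P_m(b))$.

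The join on the right of (L5) is $E_2[\lambda]$ for a stable $\lambda$ containing the atoms $P_1(b), \ldots, P_r(b)$. Either $\lambda = S^+$ or $\lambda$ is deductively closed. In both cases $Q(b) \in \lambda$, which proves (L5).

The first assertion of (L6) holds because $O(b) \in W \subseteq V_0$. For an equality predicate $D$, the stable set $W \cap S_{\{D\}}$ belongs to $K$ and contains $D(b)$. So $K[W \cap S_{\{D\}}] \leq w \wedge v_0$, and $v^D_\ell \leq (w \wedge v_0) \vee e$.

Lastly, $w \wedge v_0 = K[\lambda]$ for some stable $\lambda \subseteq W$ with $\pos(\lambda, V_0) \in K$. Since $V_0 = S$, this means that $\lambda \in K$. If $v^Z_\ell \leq (w \wedge v_0) \vee e$, then $Z(b) \in \lambda$. As $Z(b)$ is the only $Z$-atom of $W$, we would have $u_1 = \sj(b) \in K \cap E_1 = K_1$, which is false.
\end{proof}

It remains to check that the lattice does not depend on $M$, on $h$, or on the course of the computation.

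\begin{lem}\label{effective}
There is an algorithm that, on every input $\mu$, outputs a finite structure with the following property: whenever $M \models \PA + {}$``$\mu$ rejects'', the output is isomorphic to the above lattice $\Lt(N/M)$ with its distinguished elements.
\end{lem}

\begin{proof}
We use the description in Theorem \ref{extension}(2),(3). The lattice $\Lt(E_1/M)$ is $\mathbf{M}_3$ with a new bottom. In the second template, the types of $\emptyset$ and of the new singletons are standard, while those of each of $\Phi_{u_1}$, $S$ and $S^+$ generate $K_1$ over $M$. The positions of $\Phi_{u_1}$ in $S$ and in $S^+$ generate $E_1$ over $K_1$. Every other position is standard or is a position in one of these three sets that lies in $K_1$. Thus $\Lt(E_2/M)$, with the five elements $[\kappa]$, is one fixed finite lattice.

In the third template, the new singletons have standard types and positions, the types of $S^+$ generate $K$, and $\pos(\lambda, S^+)$ is interdefinable with $\lambda^{(0)}$ over $K$ for $\lambda \subseteq S$. By \eqref{adm} and \eqref{posn}, it suffices to compute the inclusions among the sets $\lambda$ listed in Lemma \ref{stable}, which also give their depths, and the models $K(\lambda^{(d)})$ when $\lambda \subseteq V_d$.

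Call a place \emph{free} in a $P$-part if the argument in that place takes more than one value. In the $P$-part of $V_m$, the free places are the $i > m$ with $\kappa^P_i \neq 0$. In the $P$-part of $W \cap V_m$, they are as follows.
\begin{itemize}
\item For $X_q$ and $Y_\iota$: the places $i$ and $n + i$, where $\max(m, 1) < i \leq n$ and $\kappa^P_i \neq 0$. Here we use that $W$ includes all configurations with $x_1 = b$ and $\sj(x_2) = \sj(b)$.
\item For $D^\kappa_{i,i'}$: the places $i$ and $i'$ if $m < i$, and none otherwise.
\item For $O$ and $Z$: none.
\end{itemize}
Any of these parts lies in $V_d$ exactly when it has no free place $i \leq d$. The $P$-part of $V_m$ lies in $W$ exactly when it has no free place at all. This decides the inclusions.

Finally, let $\lambda \subseteq V_d$ be $V_m \cap S_\Pi$ or $W \cap V_m \cap S_\Pi$. We may assume that $m \geq d$. In the first case, $\lambda^{(d)}$ is interdefinable over $K$ with the values $\kappa^P_i(b)$, for $P \in \Pi$ and $d < i \leq m$. In the second case, by $(\dagger)$, we must add the keys of the sections of the $P \in \Pi$ with parameters $p_0 = \cdots = p_m = b$. Either way, $K(\lambda^{(d)})$ is the join of $K$ and an explicit list of elements $[\kappa]$.

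All of this uses only the predicates, their sorts and the rules.
\end{proof}

\section{Undecidability and Dependence on the Model}\label{undec}

\begin{proof}[Proof of Theorem \ref{main}]
Run the algorithm of Lemma \ref{effective} and check whether its output is a $\mu$-lattice. If it is, let $L_\mu$ be that lattice, and apply Theorems \ref{negative} and \ref{positive}. If it is not, then by Theorem \ref{positive} no model of $\PA$ satisfies ``$\mu$ rejects'', and we may take $L_\mu = \mathbf{M}_3$.
\end{proof}

Two-counter machines simulate Turing machines \cite{minsky}, so no computable set contains all rejecting machines and no accepting ones. A machine that really accepts or rejects does so in every model of $\PA$. This gives the following.

\begin{cor}\label{insep}
No computable set contains every finite lattice that is end-realized over all models of $\PA$ and omits every finite lattice that is end-realized over none. In particular, each of the following properties of a finite lattice $L$ is undecidable:
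\begin{enumerate}
\item $L$ is end-realized over every model;
\item $L$ is end-realized over every countable model;
\item $L$ is end-realized over some model;
\item $L$ is end-realized over $M$, where $M \models \PA$ is fixed but arbitrary;
\item $L$ is the substructure lattice of a model of $\TA$. \qed
\end{enumerate}
\end{cor}

\begin{cor}
It is undecidable whether a finite lattice is the substructure lattice of an Enayat model of $\TA$.
\end{cor}

\begin{proof}
Suppose that $\mu$ rejects, and take $N \succ \mathbb{N}$ as in Theorem \ref{main}(2). This model is countable, so by \cite[Corollary 2.2.12]{ks} it has a proper conservative extension $N'$ that is generated by each element of $N' \setminus N$. Then $\Lt(N') \cong L_\mu \oplus \mathbf{2}$. The model $N'$ is countable and not prime, has no proper cofinal elementary submodel, and is conservative over all its elementary cuts. By \cite[Theorem 3.2]{aq17}, every such model is Enayat.

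If instead $\mu$ accepts, then no model of $\TA$ has substructure lattice $L_\mu \oplus \mathbf{2}$, since its largest proper elementary submodel would end-realize $L_\mu$ over $\mathbb{N}$. A decision procedure would therefore separate rejecting from accepting machines.
\end{proof}

\begin{cor}\label{dependence}
Let $T \supseteq \PA$ be consistent and computably axiomatized. There are a finite lattice $L$ and countable nonstandard models $M_0, M_1 \models T$ such that $L$ is end-realized over $M_0$ but not over $M_1$.
\end{cor}

\begin{proof}
Suppose that for every $\mu$, the theory $T$ refutes ``$\mu$ accepts'' or refutes ``$\mu$ rejects''. Searching for the first such refutation would then separate rejecting from accepting machines. So for some $\mu$, each of the two sentences is consistent with $T$. Let $M_0$ and $M_1$ be countable nonstandard models of $T$ in which $\mu$ rejects and accepts, respectively, and let $L = L_\mu$.
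\end{proof}

\section{Open Problems}\label{opens}

The finite substructure lattices of models of $\TA$ lie between the finite lattices end-realized over every countable model and those end-realized over some model. Corollary \ref{dependence} shows that at least one of these two inclusions is proper.

\begin{prob}
Are both inclusions proper?
\end{prob}

Corollary \ref{insep} gives only a lower bound on complexity.

\begin{prob}
Is the set of finite substructure lattices of models of $\TA$ arithmetical? Is it $\Pi^0_1$?
\end{prob}

Our extensions have exactly two elementary cuts strictly between $M$ and $N$, and the proof of Theorem \ref{negative} uses both.

\begin{prob}
Is it decidable whether a finite lattice is end-realized over $\mathbb{N}$ by an extension with just one intermediate elementary cut?
\end{prob}

\end{document}
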